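\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\hC}{{\widehat{\mathcal C}}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ini}{in}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{tabl}[theorem]{Table}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Darboux transformations and spectral curves]{Darboux transformations
of arbitrary order\\ and the genus of spectral curves}
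\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how Darboux transformations of arbitrary order change the
spectral curves of the Gelfand--Dickey and $N\times N$ AKNS hierarchies, for
any rank and arbitrary singularities. For $m$-sheeted curves and
transformations of Jordan type $\lambda$, the possible changes of the
arithmetic genus are exactly the integers of modulus at most the sum of the
$m-1$ largest differences $\lambda_i-\lambda_j$. We also compute the generic
change at every point and the least change at every nonsingular fiber.
\end{abstract}

\maketitle

\section{Introduction}

A standard way of passing from one solution of a soliton equation to another
is to factor its Lax operator and exchange the factors. With $\partial=d/dx$
and $L\psi=z_0\psi$, this is the Darboux transformation
\begin{equation}
L-z_0=AB\ \mapsto\ \widetilde L-z_0=BA,\qquad B=\partial-\psi_x/\psi.
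\label{1.1}
\end{equation}
If $L$ is a Schr\"odinger operator whose potential solves a stationary KdV
equation, then $L$ has a hyperelliptic spectral curve $y^2=R(z)$, possibly
singular, of arithmetic genus $g$. The same holds for $\widetilde L$, with
\begin{equation}
\widetilde R(z)=(z-z_0)^{2\delta}R(z),\qquad \tilde g=g+\delta,\qquad
\delta\in\{-1,0,1\}, \label{1.2}
\end{equation}
and $\delta$ can be read off from $\psi$. This theorem is due to Ehlers and
Kn\"orrer \cite{EK}; see also Ohmiya \cite{Oh}. Gesztesy and Holden \cite{GH}
found a short proof, by counting cancellations in the diagonal Green's
function, and proved the corresponding theorem for $2\times2$ AKNS systems.

The purpose of this paper is to find what replaces \eqref{1.2} when $L$ has
any order $N$ and any rank, and $\widetilde LB=BL$ for an operator $B$ of any
order. The spectral curve then has $m\le N$ sheets and need not be planar. It
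suffices to treat the case in which $L$ has a single eigenvalue $z_0$ on
$\ker B$. Let $\lambda_1\ge\dots\ge\lambda_N\ge0$ be the sizes of its Jordan
blocks, and put
\begin{equation}
\Delta(\lambda)=\text{the sum of the $m-1$ largest of the numbers }
\lambda_j-\lambda_i,\quad j<i. \label{1.3}
\end{equation}
We prove that the set of possible values of $\delta=\tilde g-g$ is exactly
\begin{equation}
\{-\Delta(\lambda),-\Delta(\lambda)+1,\dots,\Delta(\lambda)\}. \label{1.4}
\end{equation}
For $N=m=2$ and $\lambda=(1,0)$ this is \eqref{1.2}. For fixed $L$ and $z_0$
we obtain more. There is a formula for $\delta$ for each individual $B$. The
largest value of $\delta$ is the generic one, and we compute it for arbitrary
singularities as a maximum over Young diagrams. If the curve is nonsingular
above $z_0$, we also compute the smallest value. If it is unbranched there,
we classify the possible elementary divisors of the new algebra of commuting
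operators in the old one. All these results hold for $N\times N$ AKNS systems
as well.

The continuations of \cite{EK}, \cite{GH} known to us concern two-sheeted
curves. Gesztesy \cite{Ge} treats infinite genus, and Jim\'enez,
Morales-Ruiz, S\'anchez-Cauce, and Zurro \cite{JMSZ} revisit the KdV case in
connection with differential Galois theory. Darboux transformations of higher
order operators were studied, among others, by Adler and van Moerbeke
\cite{AM}, Latham and Previato \cite{LP}, and Kasman \cite{Ka}. Closest to our
problem is the work of Bakalov, Horozov, and Yakimov \cite[Sect.~3]{BHY}. They
show that the rank is preserved, describe the new algebra when the old one is
$\bbC[L]$, and prove inclusions of the kind \eqref{2.7} below, which imply
$|\delta|\le(m-1)\lambda_1$. Our use of lattices follows the familiar
description of Darboux transformations by Grassmannians or Hecke
modifications (see \cite{BHY}, \cite{BN}, \cite{SW}). For the generic value
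of $\delta$ we use theorems of Kostant \cite{Ko} and Saito \cite{Sa} on abelian
Lie subalgebras. As far as we know, \eqref{1.4} and the formulas for the
extreme values are new for every $N\ge3$.

Section~\ref{GD} deals with scalar operators. Its main result is
Theorem~\ref{t2.4}, and Theorem~\ref{t2.6} extends the case distinction behind
\eqref{1.2} to all orders and ranks. Section~\ref{AKNS} carries both theorems
over to matrix systems.

\section{The stationary Gelfand--Dickey hierarchy} \label{GD}

We first recall the algebraic setting (see, e.g., \cite{Di}, \cite{SW}). Let
\begin{equation}
L=\partial^N+u_1(x)\partial^{N-1}+\dots+u_N(x),\qquad N\ge2, \label{2.1}
\end{equation}
have meromorphic coefficients in a disc $\Omega$, and let $\calZ(L)$ be the
algebra of differential operators commuting with $L$. By Schur's theorem
\cite{Sc}, its elements are of the form $\sum_{j\le k}c_jL^{j/N}$ with
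constants $c_j$. Hence $\calZ(L)$ is a commutative domain, and the
coefficients of its elements are differential polynomials in the $u_j$. In
particular, shrinking $\Omega$ does not change $\calZ(L)$, so we may take the
$u_j$ holomorphic. The equations $[\sum_jc_j(L^{j/N})_+,L]=0$ form the
stationary Gelfand--Dickey hierarchy.

The \emph{rank} $r$ is the greatest common divisor of the orders of the
elements of $\calZ(L)$. These orders fill $m=N/r$ residue classes modulo $N$.
Choosing an element of least order in each class gives a basis of $\calZ(L)$
over $\bbC[z]$, where $z$ acts as $L$. We call $L$ \emph{algebro-geometric} if
$m\ge2$, and we assume this from now on.

The \emph{spectral curve} $\calK$ is $\operatorname{Spec}\calZ(L)$, completed
so as to be nonsingular above $z=\infty$. It is an $m$-sheeted cover of the
$z$-sphere, of arithmetic genus $g=1-\chi(\calO_\calK)$. Passing to a
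$\bbC[z]$-subalgebra of finite codimension $c$ raises the arithmetic genus by
$c$. We write $R(z)$ for the monic discriminant of $\calZ(L)$ over $\bbC[z]$.
Thus $R(z_0)\ne0$ if and only if $m$ distinct points lie above $z_0$, and for
$m=2$ the curve is $y^2=R(z)$.

Fix $x_0\in\Omega$ and let $\Psi(z,x)=(\psi_1,\dots,\psi_N)$ be the row of
solutions of $L\psi=z\psi$ with $\psi_j^{(i-1)}(z,x_0)=\delta_{ij}$. For
$P\in\calZ(L)$ one has
\begin{equation}
P\Psi(z,\cdot)=\Psi(z,\cdot)M_P(z). \label{2.2}
\end{equation}
The matrix $M_P$ is polynomial in $z$, because all $x$-derivatives of $\Psi$
at $x_0$ are. The map $P\mapsto M_P$ is an injective homomorphism of
$\bbC[z]$-algebras. We denote its image by $\calC$.

We now turn to Darboux transformations. Let $B$ be a monic differential
operator. There is a differential operator $\widetilde L$ with
$\widetilde LB=BL$ if and only if $\ker B$ is invariant under $L$. We call
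$L\mapsto\widetilde L$ a \emph{Darboux transformation of type $\lambda$ at
$z_0$} if $L-z_0$ is nilpotent on $\ker B$, with Jordan blocks of sizes
$\lambda_1\ge\dots\ge\lambda_N\ge0$. Objects belonging to $\widetilde L$ carry
a tilde. Put
\[
t=z-z_0,\qquad \calO=\bbC[[t]],\qquad
t^\lambda=\diag(t^{\lambda_1},\dots,t^{\lambda_N}),\qquad n=\lambda_1.
\]
The functions $\partial_z^l\psi_j(z_0,\cdot)$, $0\le l<k$, form a basis of
$\ker(L-z_0)^k$. Therefore $\rho(v)=\operatorname{res}_{t=0}\Psi v$ induces a
bijection
\begin{equation}
\rho\colon\bbC((t))^N/\calO^N\to\bigcup_{k\ge1}\ker(L-z_0)^k,\qquad
P\rho(v)=\rho(M_Pv). \label{2.3}
\end{equation}
By the elementary divisor theorem, the transformations of type $\lambda$ at
$z_0$ correspond, through $\ker B=\rho(\Lambda)$, to the lattices
\begin{equation}
\Lambda=h\,t^{-\lambda}\calO^N,\qquad h\in GL_N(\calO). \label{2.4}
\end{equation}
We write $h_0$ for the value of $h$ at $t=0$, and define
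\begin{equation}
\calC_\Lambda=\{a\in\calC[t^{-1}]\mid a\Lambda\subseteq\Lambda\}. \label{2.5}
\end{equation}
The next lemma is a version of a known description of the transformed algebra
(cf.\ \cite[Sect.~3]{BHY}).

\begin{lemma}\label{l2.1}
The map $t^{-s}M_P\mapsto BP(L-z_0)^{-s}B^{-1}$ is an isomorphism of
$\bbC[z]$-algebras from $\calC_\Lambda$ onto $\calZ(\widetilde L)$.
\end{lemma}

\begin{proof}
The map embeds $\calC[t^{-1}]$ in the algebra of pseudodifferential operators
commuting with $\widetilde L$. Since $\ker B\subseteq\ker(L-z_0)^n$, we have
$(L-z_0)^n=AB$ for a differential operator $A$, and then $LA=A\widetilde L$.
If $\widetilde P\in\calZ(\widetilde L)$, then $P=A\widetilde PB\in\calZ(L)$,
and $\widetilde P$ is the image of $t^{-n}M_P$. Finally, the image of
$t^{-s}M_P$ is a differential operator if and only if $BP$ vanishes on
$\ker(B(L-z_0)^s)=\rho(t^{-s}\Lambda)$. By \eqref{2.3} this means
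$t^{-s}M_P\Lambda\subseteq\Lambda$.
\end{proof}

The case $B=1$ gives $\calC_{\calO^N}=\calC$. The following properties of
$\calC$ are the only ones that the proofs below will use:
\begin{equation}
\parbox{0.84\textwidth}{$\calC$ is a commutative unital $\bbC[z]$-algebra of
polynomial $N\times N$ matrices without nonzero nilpotent elements. It is free
on $m$ generators as a module, $2\le m\le N$. If $a\in\calC$ and $a(z_0)=0$,
then $a/t\in\calC$.} \label{2.6}
\end{equation}
From $t^n\Lambda\subseteq\calO^N\subseteq\Lambda$ we get
\begin{equation}
t^n\calC\subseteq\calC_\Lambda\subseteq t^{-n}\calC, \label{2.7}
\end{equation}
so $\calK$ and $\widetilde\calK$ agree except above $z_0$. A matrix preserving
a lattice has its trace in $\calO$. Hence each of $\calC$ and $\calC_\Lambda$
is the direct sum of $\bbC[z]$ and its traceless part. By \eqref{2.7} there
are traceless matrices $M_1,\dots,M_{m-1}$ and unique integers
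$e_1\ge\dots\ge e_{m-1}$ such that
\begin{equation}
\calC=\bbC[z]\oplus\bigoplus_{k=1}^{m-1}\bbC[z]M_k,\qquad
\calC_\Lambda=\bbC[z]\oplus\bigoplus_{k=1}^{m-1}\bbC[z]\,t^{e_k}M_k.
\label{2.8}
\end{equation}
We call the $e_k$ the \emph{exponents} of the transformation. Comparing both
algebras with their intersection gives
\begin{equation}
\widetilde R(z)=(z-z_0)^{2\delta}R(z),\qquad \tilde g=g+\delta,\qquad
\delta=e_1+\dots+e_{m-1}. \label{2.9}
\end{equation}

Let $\hC$ and $\hC_\Lambda$ be the $\calO$-spans of $\calC$ and
$\calC_\Lambda$. Every element of $\hC[t^{-1}]$ is congruent modulo $t^n\hC$
to one of $\calC[t^{-1}]$, so $\hC_\Lambda$ consists of all elements of
$\hC[t^{-1}]$ that preserve $\Lambda$. For $a\in\hC$ this says
\begin{equation}
a\in\hC_\Lambda\iff (h^{-1}ah)_{ij}\in t^{\lambda_j-\lambda_i}\calO
\quad\text{for all } i>j. \label{2.10}
\end{equation}

The part played in \cite{GH} by the diagonal Green's function is taken here by
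\begin{equation}
\omega(z)=M_1(z)\wedge\dots\wedge M_{m-1}(z)\in
{\textstyle\bigwedge^{m-1}}\mathfrak{sl}_N. \label{2.11}
\end{equation}
Up to a constant factor, $\omega$ does not depend on the basis of the
traceless part of $\calC$. (Such exterior products are also used to define
discriminants of torus orbits in \cite{ELMV}.) Below, $\Ad$ denotes the action
by conjugation and $\ord$ the order in $t$.

\begin{lemma}\label{l2.2}
For the transformation given by \eqref{2.4},
\begin{equation}
\delta=-\ord\big(\Ad(t^\lambda h^{-1})\,\omega\big). \label{2.12}
\end{equation}
\end{lemma}

\begin{proof}
The matrices $\Ad(t^\lambda h^{-1})(t^{e_k}M_k)$ have entries in $\calO$. A
nontrivial linear relation with coefficients $c_k$ among their values at $t=0$
would give $t^{-1}\sum_kc_kt^{e_k}M_k\in\calC_\Lambda$, contrary to
\eqref{2.8}. So their exterior product
$t^\delta\Ad(t^\lambda h^{-1})\omega$ has order zero.
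\end{proof}

To evaluate \eqref{2.12} we decompose $\omega$. A \emph{diagram} is a set
$\mu$ of $m-1$ matrix positions $(i,j)$, $i>j$, which together with $(i,j)$
contains every position $(i',j')$ with $i'\ge i$ and $j'\le j$. Thus $\mu$ is
a Young diagram in the lower left corner. If it meets $\alpha$ columns and
$\beta$ rows, then $\alpha+\beta\le m\le N$, so its column indices and row
indices are disjoint. It follows that the spans of the matrix units $E_{ij}$,
$(i,j)\in\mu$, are exactly the $(m-1)$-dimensional abelian ideals of the lower
triangular Borel subalgebra of $\mathfrak{sl}_N$. Put
\[
E_\mu=\bigwedge_{(i,j)\in\mu}E_{ij},\qquad
\langle\mu,\lambda\rangle=\sum_{(i,j)\in\mu}(\lambda_j-\lambda_i).
\]
We use two published results.

\smallskip\noindent
\emph{Kostant's theorem} \cite{Ko}. The span of all products
$X_1\wedge\dots\wedge X_{m-1}$ of pairwise commuting elements of
$\mathfrak{sl}_N$ is a direct sum $\bigoplus_\mu\calV_\mu$ of pairwise
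nonisomorphic irreducible modules, where $\calV_\mu$ has highest weight vector
$E_\mu$.

\smallskip\noindent
\emph{Saito's theorem} \cite{Sa}. Let $S$ be the nilpotent $m\times m$ Jordan
block. Every $(m-1)$-dimensional abelian ideal of a Borel subalgebra of
$\mathfrak{sl}_m$ is a limit, in the Grassmannian, of conjugates of the span
of $S,S^2,\dots,S^{m-1}$.

\smallskip
The $M_k(z)$ commute, so Kostant's theorem allows us to define
\begin{equation}
\omega(z)=\sum_\mu\omega_\mu(z),\quad\omega_\mu(z)\in\calV_\mu,\qquad
v_\mu=\ord\omega_\mu\in\{0,1,\dots,\infty\}. \label{2.13}
\end{equation}
The numbers $v_\mu$ depend only on $L$ and $z_0$, not on the transformation.
Let $p_\mu$ be the coefficient of $E_\mu$, that is,
\[
p_\mu(X_1\wedge\dots\wedge X_{m-1})=\det\big((X_k)_{ij}\big)_{k,\,(i,j)\in\mu}.
\]
This is the scalar product with $E_\mu$ for the standard $SU(N)$-invariant
Hermitian form. Hence $p_\mu$ vanishes on $\calV_{\mu'}$ for $\mu'\ne\mu$.

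We say that the fiber above $z_0$ is \emph{monogenic} if the algebra
$\calC/t\calC$ is generated by one element. This holds if $\calK$ is
nonsingular above $z_0$, since $\calC/t\calC$ is then a product of algebras
$\bbC[\tau]/(\tau^b)$. It also holds, whatever the singularities, if
$\calZ(L)=\bbC[L,P]$ for some $P$, and in particular if $m=2$.

\begin{lemma}\label{l2.3}
If the fiber above $z_0$ is monogenic, then $v_\mu=0$ for all $\mu$.
\end{lemma}

\begin{proof}
By \eqref{2.6}, the values $a(z_0)$, $a\in\calC$, form an algebra
$\bbC[Y]\cong\calC/t\calC$ of dimension $m$. Hence $\omega(z_0)$ is a nonzero
multiple of the exterior product of the traceless parts of $Y,\dots,Y^{m-1}$.
It suffices to find a conjugate of $Y$ at which the homogeneous polynomial
$D(Y)=\det((Y^k)_{ij})_{1\le k<m,\,(i,j)\in\mu}$ does not vanish.

Choose a set $I$ of $m$ indices containing the row and column indices of
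$\mu$. The minimal polynomial of $Y$ has degree $m$. So $Y$ is conjugate to
$Y_1\oplus Y_2$, where $Y_1$ is a companion matrix acting on the coordinates
in $I$. On such block matrices $D$ depends only on the first block. Suppose it
vanished on all conjugates of $Y_1$, and hence on their multiples. Suitable
diagonal conjugates of $sY_1$ tend to a nilpotent Jordan block as $s\to0$.
Then $D$ would vanish on all conjugates of $S$, contrary to Saito's theorem.
\end{proof}

Two more pieces of notation are needed. First, give the position $(i,j)$,
$i>j$, the weight $\lambda_j-\lambda_i$. List the positions as
$\pi_1,\pi_2,\dots$ by decreasing weight, and among equal weights by
decreasing $i-j$. Let $d_k$ be the weight of $\pi_k$. Every other position
$(i',j')$ with $i'\ge i$, $j'\le j$ precedes $(i,j)$. Hence
$\{\pi_1,\dots,\pi_{m-1}\}$ is a diagram, and
\begin{equation}
\Delta(\lambda)=d_1+\dots+d_{m-1}=\max_\mu\,\langle\mu,\lambda\rangle.
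\label{2.14}
\end{equation}

Second, suppose that the points $Q_\nu$ of $\calK$ above $z_0$ are
nonsingular, with ramification indices $b_\nu$. Then
\begin{equation}
\hC=\prod_\nu\bbC[[\tau_\nu]],\quad t=(\tau_\nu^{b_\nu})_\nu,\qquad
\calO^N=\bigoplus_\nu\bigoplus_{l=1}^{r_\nu}\bbC[[\tau_\nu]]\,f_{\nu,l},
\label{2.15}
\end{equation}
because finitely generated torsion-free modules over $\bbC[[\tau_\nu]]$ are
free. Here $r_\nu\ge1$ is the dimension of the joint eigenspace at $Q_\nu$,
and $\sum_\nu b_\nu r_\nu=N$. (In this section $r_\nu=r$.) An
\emph{arrangement} of $\lambda$ is an array $\ell(\nu,l,i)$,
$1\le l\le r_\nu$, $0\le i<b_\nu$, whose entries are
$\lambda_1,\dots,\lambda_N$ in some order. We extend it to all $i\in\bbZ$ by
$\ell(\nu,l,i+b_\nu)=\ell(\nu,l,i)+1$.

We can now state the main result.

\begin{theorem}\label{t2.4}
Let $L$ be algebro-geometric of order $N$, with $m$-sheeted spectral curve.
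Consider the Darboux transformations of type $\lambda$ at $z_0$, with exponents
$e_k$ and $\delta=\tilde g-g$ as in \eqref{2.8}, \eqref{2.9}.

\smallskip\noindent
\textup{(i)} One has $-d_{m-k}\le e_k\le d_k$ for $1\le k<m$. In particular,
$|\delta|\le\Delta(\lambda)$.

\smallskip\noindent
\textup{(ii)} The largest value of $\delta$ is
\begin{equation}
\delta_{\max}=\max_\mu\big(\langle\mu,\lambda\rangle-v_\mu\big). \label{2.16}
\end{equation}
It is attained whenever $h_0$ lies in a certain nonempty Zariski open subset
of $GL_N(\bbC)$, which is independent of $\lambda$. If the fiber above $z_0$
is monogenic, then $\delta_{\max}=\Delta(\lambda)$, and $e_k=d_k$ for all $k$
and all such $h_0$.

\smallskip\noindent
\textup{(iii)} If $\calK$ is nonsingular above $z_0$, then all $e_k\ge0$, and
the smallest value of $\delta$ is
\begin{equation}
\delta_{\min}=\min_\ell\,\sum_\nu\sum_{s=1}^{b_\nu-1}\,
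\max_{l,i}\big(\ell(\nu,l,i)-\ell(\nu,l,i+s)\big), \label{2.17}
\end{equation}
where $\ell$ runs through the arrangements of $\lambda$.

\smallskip\noindent
\textup{(iv)} If $R(z_0)\ne0$, then integers $e_1\ge\dots\ge e_{m-1}$ are the
exponents of such a transformation if and only if $0\le e_k\le d_k$ for all
$k$. In particular, $\delta$ takes exactly the values
$0,1,\dots,\Delta(\lambda)$.

\smallskip\noindent
\textup{(v)} If $R(z_0)\ne0$, then each of the values
$-\Delta(\lambda),\dots,0$ is taken by a transformation of type $\lambda$
applied to a suitable Darboux transform of $L$.
\end{theorem}

\begin{proof}
Part (i). Choose $a=\sum_{l\le k}f_lM_l$, with $f_l\in\calO$ and at least one
$f_l$ a unit, such that the entries of $h^{-1}ah$ at $\pi_1,\dots,\pi_{k-1}$
vanish. This is possible since there are $k-1$ homogeneous linear equations in
$k$ unknowns. All other positions have weight at most $d_k$, so
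$t^{d_k}a\in\hC_\Lambda$ by \eqref{2.10}. If $f_l$ is a unit, \eqref{2.8} gives
$d_k\ge e_l\ge e_k$.

The same argument applies to the pair of lattices
$\Lambda\subseteq t^{-n}\calO^N$ in place of $\calO^N\subseteq\Lambda$. Their
quotient has type
\begin{equation}
\lambda^*=(n-\lambda_N,\dots,n-\lambda_1), \label{2.18}
\end{equation}
which has the same differences as $\lambda$. The exponents are now
$-e_{m-1}\ge\dots\ge-e_1$. Hence $-e_{m-k}\le d_k$.

Part (ii). The module $\calV_\mu$ is generated from $E_\mu$ by the action of
the $E_{ij}$ with $i<j$, and $\Ad(t^\lambda)E_{ij}=t^{\lambda_i-\lambda_j}E_{ij}$.
Therefore $\Ad(t^\lambda)$ multiplies $E_\mu$ by
$t^{-\langle\mu,\lambda\rangle}$, and it multiplies every weight vector of
$\calV_\mu$ by some $t^s$ with $s\ge-\langle\mu,\lambda\rangle$. If
$\omega_\mu\ne0$, write $\omega_\mu=t^{v_\mu}(w_\mu+O(t))$ with
$0\ne w_\mu\in\calV_\mu$. Since $\Ad(h^{-1})$ preserves
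$\calV_\mu\otimes\calO$,
\[
\ord\big(\Ad(t^\lambda h^{-1})\omega_\mu\big)\ge
v_\mu-\langle\mu,\lambda\rangle,
\]
with equality if $p_\mu(\Ad(h_0^{-1})w_\mu)\ne0$. The orbit of $w_\mu$ spans
the irreducible module $\calV_\mu$, so this condition defines a nonempty
Zariski open set of $h_0$. These finitely many open sets have nonempty
intersection. The order of a vector is the least order of its components, and
thus Lemma~\ref{l2.2} yields \eqref{2.16}. The last assertion follows from
Lemma~\ref{l2.3}, \eqref{2.14}, and (i).

Part (iii). The algebra $\hC_\Lambda$ is integral over $\calO$, and $\hC$ is
integrally closed by \eqref{2.15}. Hence $\hC_\Lambda\subseteq\hC$, all
$e_k\ge0$, and $\delta=\dim\hC/\hC_\Lambda$.

We call the vectors $\tau_\nu^if_{\nu,l}$ and the elements $\tau_\nu^s$ of the
$\nu$th factor of $\hC$ monomials. The lattices of type $\lambda$ generated by
monomials are
\[
\Lambda_\ell=\sum_{\nu,l,i}\calO\,t^{-\ell(\nu,l,i)}\tau_\nu^if_{\nu,l},
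\]
with $\ell$ an arrangement. An element of $\hC$ preserves $\Lambda_\ell$ if
and only if each of its monomials does. For $0\le s<b_\nu$, the monomial
$t^k\tau_\nu^s$ does so if and only if
\[
k\ge\max_{l,i}\big(\ell(\nu,l,i)-\ell(\nu,l,i+s)\big).
\]
The maximum is nonnegative, since for each $l$ the differences are integers
with mean $-s/b_\nu>-1$. So the double sum in \eqref{2.17} is the value of
$\delta$ for $\Lambda_\ell$.

It remains to show that no other lattice gives a smaller value. We use the
usual degeneration to initial terms. Order the monomials
$\tau_\nu^if_{\nu,l}$ lexicographically by $(i/b_\nu,\nu,l)$, and the
monomials $\tau_\nu^s$ by $(s/b_\nu,\nu)$. Let $\ini(\cdot)$ denote the least
monomial occurring in a nonzero element. Given $\Lambda$, let $\Lambda'$ be the
lattice generated by all $\ini(v)$, $v\in\Lambda$. Since
$\ini(tv)=t\ini(v)$, these are exactly the monomials in $\Lambda'$. A vector
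lies in $t^{-k}\calO^N$ if and only if its initial monomial does. Counting
initial monomials therefore gives
\[
\dim(\Lambda\cap t^{-k}\calO^N)/\calO^N=
\dim(\Lambda'\cap t^{-k}\calO^N)/\calO^N,\qquad k\ge0.
\]
These dimensions determine the type, so $\Lambda'=\Lambda_\ell$ for an
arrangement $\ell$ of $\lambda$. By the choice of the orderings,
$\ini(a)\ini(v)$ is either zero or equal to $\ini(av)$. Hence
$\ini(a)\in\hC_{\Lambda'}$ for every nonzero $a\in\hC_\Lambda$. Now
$\dim\hC/\hC_\Lambda$ is the number of monomials of $\hC$ that are not of this
form $\ini(a)$. It is therefore at least $\dim\hC/\hC_{\Lambda'}$, which
proves \eqref{2.17}.

Part (iv). If $R(z_0)\ne0$, then $\calK$ is nonsingular above $z_0$ and all
$b_\nu=1$. Necessity follows from (i) and (iii). Conversely, let
$e_1\ge\dots\ge e_{m-1}$ satisfy $0\le e_k\le d_k$.

Let $\mu=\{\pi_1,\dots,\pi_{m-1}\}$ meet $\alpha$ columns and $\beta$ rows.
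Call a position of $\mu$ \emph{outer} if it lies in column $1$ or row $N$, and
\emph{inner} otherwise. There are $\alpha+\beta-1$ outer and $m-\alpha-\beta$
inner positions. Since $m\le N$, we can assign to each inner position $\pi_k$
its own index $\kappa_k\in\{\alpha+1,\dots,N-\beta\}$. Together with the row
and column indices of $\mu$, these form a set $I$ of $m$ indices. Number the
basis $f_{\nu,l}$ of $\calO^N$ so that the $f_{\nu,1}$ receive the indices in
$I$. In this basis each $a\in\hC$ is a matrix $\diag(a_1,\dots,a_N)$, and
$a\mapsto(a_i)_{i\in I}$ is an isomorphism $\hC\to\calO^m$.

In the same basis we define $h=1+X$ as follows. For an outer position
$\pi_k=(i,j)$ put $X_{ij}=t^{d_k-e_k}$. For an inner position $\pi_k=(i,j)$,
with $\kappa=\kappa_k$, write $e_k=e'+e''$ with
$0\le e'\le\lambda_\kappa-\lambda_i$ and $0\le e''\le\lambda_j-\lambda_\kappa$.
This is possible because the two upper bounds are nonnegative and add up to
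$d_k$. Put
\[
X_{i\kappa}=t^{\lambda_\kappa-\lambda_i-e'},\qquad
X_{\kappa j}=t^{\lambda_j-\lambda_\kappa-e''}.
\]
All other entries of $X$ are zero. Any product of three matrices supported on
these positions vanishes, so
\[
h^{-1}ah=a+[a,X]-X[a,X].
\]
The last term is supported on the inner positions. Thus \eqref{2.10} consists
of the following conditions. Each outer position $\pi_k=(i,j)$ gives
\begin{equation}
a_i\equiv a_j\pmod{t^{e_k}}. \label{2.19}
\end{equation}
Each inner position $\pi_k=(i,j)$ gives
\begin{equation}
a_\kappa\equiv a_j\pmod{t^{e_k}}, \label{2.20}
\end{equation}
and the accompanying positions $(i,\kappa)$ and $(\kappa,j)$ give
\begin{equation}
a_i\equiv a_\kappa\pmod{t^{e'}},\qquad a_\kappa\equiv a_j\pmod{t^{e''}}.
\label{2.21}
\end{equation}
The outer positions $(i,1)$, $(N,1)$, $(N,j)$ precede the inner position
$\pi_k=(i,j)$, and the $e_k$ are nonincreasing. So \eqref{2.19} implies
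$a_i\equiv a_1\equiv a_N\equiv a_j$ modulo $t^{e_k}$. Consequently
\eqref{2.21} follows from \eqref{2.19} and \eqref{2.20}.

The $m-1$ pairs of indices in \eqref{2.19} and \eqref{2.20} are the edges of a
tree with vertex set $I$. Hence $a_1$ and the differences along these edges
are $\calO$-linear coordinates on $\hC$. Since $\hC_\Lambda\subseteq\hC$ by
(iii), we obtain $\hC/\hC_\Lambda\cong\bigoplus_k\calO/t^{e_k}\calO$, so the
exponents are the prescribed ones. Lowering the last nonzero entry of
$(d_1,\dots,d_{m-1})$ by one, repeatedly, produces every value of $\delta$
from $\Delta(\lambda)$ to $0$.

Part (v). Let $0\le s\le\Delta(\lambda)=\Delta(\lambda^*)$. By (iv) there is a
transformation $\widetilde LB=BL$ of type $\lambda^*$, with lattice $\Lambda$,
such that $\tilde g=g+s$. Write $(L-z_0)^n=AB$. Then $LA=A\widetilde L$, and
$\ker A=B\ker(L-z_0)^n\cong t^{-n}\calO^N/\Lambda$ has type $\lambda$. So $A$
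leads from $\widetilde L$ back to $L$ and changes the genus by $-s$.
\end{proof}

Parts (i), (iv), and (v) prove \eqref{1.4}. Every divisor $m\ge2$ of $N$ does
occur, for instance for $L=(\partial^r+x)^m$. Indeed, by Schur's theorem
$\calZ(L)$ is the centralizer of $\partial^r+x$ in the Weyl algebra. This is
$\bbC[\partial^r+x]$, since an automorphism of that algebra takes $x$ to
$\partial^r+x$. Some values of $\Delta(\lambda)$ are collected below.

\medskip
\begin{center}
\begin{tabular}{|c|c||c|}\hline
curve & type $\lambda$ & $\Delta(\lambda)$\\\hline\hline
$m=2$ & any & $\lambda_1-\lambda_N$\\\hline
$N=m=3$ & any &
$\lambda_1-\lambda_3+\max(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$\\\hline
any & $(1,\dots,1,0,\dots,0)$ & $m-1$\\\hline
any & $(k,0,\dots,0)$ & $(m-1)k$\\\hline
\end{tabular}
\end{center}
\begin{tabl}
The sharp bound for $|\tilde g-g|$. The first row covers hyperelliptic curves
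in any rank, the second the Boussinesq hierarchy, and the third all nontrivial
factorizations $L-z_0=AB$.
\end{tabl}

For transformations $L-z_0=AB\mapsto BA$ the next result identifies the new
curve in the cases that correspond to those of \cite{EK}, \cite{GH}.

\begin{theorem}\label{t2.6}
Let $\lambda_1=1$ and put $K=\ker B\subseteq\ker(L-z_0)$.

\smallskip\noindent
\textup{(i)} If $K=\bbC\psi$ and $\psi$ is not a joint eigenfunction of
$\calZ(L)$, then
\[
\calZ(\widetilde L)\cong\{P\in\calZ(L)\mid P\psi\in\bbC\psi\},\qquad
\tilde g=g+\dim(\calZ(L)\psi)-1.
\]
\textup{(ii)} Suppose $K$ lies in the joint eigenspace at a point
$Q_0\in\calK$ with maximal ideal $\fm\subset\calC$. Then
\begin{equation}
\calC\subseteq\calC_\Lambda\subseteq(\fm:\fm)=
\{a\in\calC[t^{-1}]\mid a\fm\subseteq\fm\}, \label{2.22}
\end{equation}
with equality on the right if $K$ is the whole joint eigenspace. In
particular, $\widetilde\calK=\calK$ if $Q_0$ is nonsingular. If $Q_0$ is
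singular and $K$ is the whole joint eigenspace, then $\tilde g<g$.
\end{theorem}

\begin{proof}
(i) Write $\psi=\Psi(z_0,\cdot)v$ with $v\in\bbC^N$, so that
$\Lambda=\calO^N+\calO t^{-1}v$. Suppose $a\in\calC_\Lambda\setminus\calC$.
Then $ta\in\calC$ by \eqref{2.7}, and $(ta)(z_0)\ne0$ by \eqref{2.6}. Since
$ta\calO^N\subseteq t\Lambda$, the range of $(ta)(z_0)$ is $\bbC v$. This range
is invariant under the commutative algebra $\calC$, contrary to the
hypothesis. Hence $\calC_\Lambda=\{a\in\calC\mid a(z_0)v\in\bbC v\}$, which has
codimension $\dim(\calZ(L)\psi)-1$.

(ii) The hypothesis means $\fm\Lambda\subseteq\calO^N$. As $\calC=\bbC+\fm$,
the first inclusion follows. Moreover
$\fm\calC_\Lambda\calO^N\subseteq\calO^N$, so $\fm\calC_\Lambda$ is an ideal
of $\calC$ containing $\fm$. It does not contain $1$, because $\calC_\Lambda$
is an integral extension of $\calC$. Thus $\fm\calC_\Lambda=\fm$, which is the
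second inclusion. If $K$ is the whole joint eigenspace, then
$\Lambda=\{v\mid\fm v\subseteq\calO^N\}$, and $(\fm:\fm)$ preserves this
lattice. Finally, by the normality criterion of Grauert and Remmert \cite{GR},
$(\fm:\fm)=\calC$ if and only if $Q_0$ is nonsingular.
\end{proof}

\begin{remark}\label{r2.7}
For $N=2$ the matrix $M_1(z_0)$ is not scalar, so the joint eigenspaces are
lines. For \eqref{1.1}, Theorems~\ref{t2.4}(i) and \ref{t2.6} then give
$\delta=1$ if $\psi$ is not a joint eigenfunction. If it is one, they give
$\delta=0$ at a nonsingular point and $\delta=-1$ at a singular point. This
recovers \cite[Theorem~2.3]{GH}, with the curve there taken from the
stationary equation of least order. For any $N$ and any rank, finitely many
steps of the kind in Theorem~\ref{t2.6}(ii) normalize the curve. For
$2\times2$ AKNS systems such a procedure appears in \cite{GW}.
\end{remark}

\begin{remark}\label{r2.8}
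If $L$ has several eigenvalues on $\ker B$, then $B$ is a product of
transformations at the individual eigenvalues, with the same Jordan types.
Each factor changes the curve above one point only. So the bounds
$\Delta(\lambda)$ add, and their sum is attained if the fibers concerned are
monogenic. We have not determined $\delta_{\min}$ at singular fibers, nor which
sequences of exponents containing both signs occur.
\end{remark}

The following example shows that the corrections $v_\mu$ in \eqref{2.16} are
needed.

\begin{example}
Let $L=\partial^3$ and $z_0=0$. Here $g=0$, and $\calZ(\widetilde L)$ is
isomorphic to the algebra of polynomials in $\partial$ that preserve $\ker B$.
For $\lambda=(2,1,0)$ one has $\delta_{\min}=1$ and $\delta_{\max}=3$. The
kernels spanned by $\{1,x,x^3\}$, $\{1,x,x^4\}$, and $\{1,x^2,x^5\}$ give
$\tilde g=1,2,3$, respectively.

The kernel spanned by $\{x,x^2\}$ gives
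\[
B=\partial^2-2x^{-1}\partial+2x^{-2},\qquad
L_1=\partial^3-6x^{-2}\partial+12x^{-3},\qquad
\calZ(L_1)\cong\bbC[\tau^3,\tau^4,\tau^5],
\]
with a nonplanar curve of genus $2$ (cf.\ \cite{RZ}). The space $\ker L_1$ is
spanned by $B1$, $Bx^4$, $Bx^5$, and $\tau^k$ acts by $Bf\mapsto Bf^{(k)}$. So
$\tau^4$ and $\tau^5$ map $\ker L_1$ into $\bbC x^{-2}$, and this line is their
common kernel. The first order transformation of $L_1$ with $\psi=x^{-2}$
returns to $\partial^3$ and has $\delta=-2$. By Theorem~\ref{t2.6}(i), all
others at $z_0=0$ have $\delta=1$. Thus $\delta_{\max}=1$, although
$\Delta(1,0,0)=2$.
\end{example}

\section{The stationary $N\times N$ AKNS hierarchy} \label{AKNS}

We now prove the same results for the system
\begin{equation}
\Psi_x=U\Psi,\qquad U(z,x)=zJ+W(x). \label{3.1}
\end{equation}
Here $J$ is a constant diagonal $N\times N$ matrix with distinct entries, and
$W$ is holomorphic in a disc $\Omega$. We allow $W$ to have a diagonal part,
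which can always be removed by a diagonal gauge transformation independent of
$z$. Let $\calZ(U)$ be the $\bbC[z]$-algebra of matrices $V(z,x)$, polynomial
in $z$ and holomorphic in $x$, that satisfy the stationary zero-curvature
equation
\begin{equation}
V_x=[U,V]. \label{3.2}
\end{equation}
Let $\Psi(z,x)$ be the fundamental matrix of \eqref{3.1} with $\Psi(z,x_0)=1$.
Then $V=\Psi V(z,x_0)\Psi^{-1}$. By this formula and the identity theorem,
shrinking $\Omega$ does not change $\calZ(U)$. The formula also identifies
$\calZ(U)$ with $\calC=\{V(\cdot,x_0)\mid V\in\calZ(U)\}$. This is a free
$\bbC[z]$-module, say on $m$ generators, and we call $U$
\emph{algebro-geometric} if $m\ge2$.

\begin{lemma}\label{l3.1}
If $U$ is algebro-geometric, then $\calC$ satisfies \eqref{2.6} for every
$z_0$.
\end{lemma}

\begin{proof}
By \eqref{3.2}, the leading coefficient in $z$ of a nonzero $V$ commutes with
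$J$ and hence is diagonal. So $V$ is not nilpotent. The finite-dimensional
algebra $\calC\otimes\bbC(z)$ is therefore a product of division algebras.
These are commutative by Tsen's theorem. A commutative algebra of $N\times N$
matrices over $\bbC(z)$ without nilpotent elements is diagonalizable over the
algebraic closure, so $m\le N$. Finally, $V(z_0,x_0)=0$ implies $V(z_0,x)=0$
for all $x$, and then $V/t\in\calZ(U)$.
\end{proof}

We define $\calK$, $g$, $R$, and $v_\mu$ as in Section~\ref{GD}. The curve may
now be reducible or disconnected, so $g$ may be negative, and the $r_\nu$ may
differ from one another.

A \emph{Darboux transformation at $z_0$} is a matrix $\Gamma(z,x)$, polynomial
in $z$ and meromorphic in $x$, such that
\begin{equation}
\Gamma_x=\widetilde U\Gamma-\Gamma U,\qquad\widetilde U=zJ+\widetilde W(x),
\qquad\det\Gamma=c(x)t^k,\quad c\not\equiv0. \label{3.3}
\end{equation}
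We pass to a subdisc in which $\Gamma$ and $1/c$ are holomorphic. If
$\widetilde\Psi$ is a normalized fundamental matrix of $\widetilde U$, then
\begin{equation}
\Gamma(z,x)\Psi(z,x)=\widetilde\Psi(z,x)\gamma(z) \label{3.4}
\end{equation}
with $\gamma$ entire. The lattice of the transformation is
$\Lambda=\gamma^{-1}\calO^N$, the set of $v$ for which $\Gamma\Psi v$ has no
pole at $t=0$. It has the form \eqref{2.4}, where the $t^{\lambda_j}$ are the
elementary divisors of $\Gamma(\cdot,x)$. We call $\lambda$ the \emph{type}.

\begin{lemma}\label{l3.2}
Conjugation by $\Gamma$ induces an isomorphism
$\calC_\Lambda\cong\calZ(\widetilde U)$. Every lattice \eqref{2.4} belongs to
some Darboux transformation of $U$ at $z_0$.
\end{lemma}

\begin{proof}
Both $\Gamma$ and $\Gamma^{-1}$ are Laurent polynomials in $t$. Hence
$V\mapsto\Gamma V\Gamma^{-1}$ maps $\calZ(U)[t^{-1}]$ onto
$\calZ(\widetilde U)[t^{-1}]$. For $V=\Psi a\Psi^{-1}$, equation \eqref{3.4}
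gives
$\Gamma V\Gamma^{-1}=\widetilde\Psi\gamma a\gamma^{-1}\widetilde\Psi^{-1}$.
This has no pole at $t=0$ if and only if $a\Lambda\subseteq\Lambda$, which
proves the first claim.

For the second we use elementary transformations (cf.\ \cite{GH}, \cite{KR}
for $N=2$). Let $\psi\ne0$ be a vector solution of \eqref{3.1} at $z=z_0$.
After renumbering the coordinates, $\psi_1\not\equiv0$. Put
$\phi=(\psi_2,\dots,\psi_N)^\top/\psi_1$. With blocks of sizes $1$ and $N-1$,
write $J=\diag(J_1,J')$, and let $q$ be the upper right block of $W$. Define
\begin{equation}
\Gamma_\psi=\begin{pmatrix}1&\theta\\0&1\end{pmatrix}
\begin{pmatrix}t&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\phi&1\end{pmatrix},\qquad\theta=q(J_1-J')^{-1}.
\label{3.5}
\end{equation}
The right factor maps $\psi$ to $(\psi_1,0,\dots,0)^\top$. So after this gauge
transformation the lower left block of $U$ vanishes at $t=0$. The right and
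middle factors therefore transform $U$ successively into
\[
\begin{pmatrix}tJ_1+*&q\\t(J'-J_1)\phi&tJ'+*\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}tJ_1+*&tq\\(J'-J_1)\phi&tJ'+*\end{pmatrix},
\]
where $*$ stands for terms independent of $t$. The left factor conjugates the
leading coefficient
$\big(\begin{smallmatrix}J_1&q\\0&J'\end{smallmatrix}\big)$ to $J$. Thus
$\Gamma_\psi$ satisfies \eqref{3.3}, with $\det\Gamma_\psi=t$ and
$\Gamma_\psi(z_0,x)\psi=0$.

Now choose a chain of lattices $\calO^N=\Lambda_0\subset\dots\subset
\Lambda_k=\Lambda$ with one-dimensional quotients. Suppose $\Gamma_j$ has
lattice $\Lambda_j$, and pick $w\in\Lambda_{j+1}\setminus\Lambda_j$. Then
$\psi=(t\Gamma_j\Psi w)|_{t=0}$ is a nonzero solution at $z_0$ of the system
transformed by $\Gamma_j$. The lattice of $\Gamma_{j+1}=\Gamma_\psi\Gamma_j$
contains $\Lambda_j$ and $w$. Since $\det\Gamma_\psi=t$, it equals
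$\Lambda_{j+1}$. Induction completes the proof.
\end{proof}

We thus arrive at the matrix version of our main result.

\begin{theorem}\label{t3.3}
Let $U$ be algebro-geometric of size $N$, with $m$-sheeted spectral curve.
Then \eqref{2.9}, \eqref{2.12}, and assertions \textup{(i)--(v)} of
Theorem~\textup{\ref{t2.4}} hold for the Darboux transformations of $U$ of
type $\lambda$ at $z_0$. In particular, the possible values of $\tilde g-g$ are
exactly the integers of modulus at most $\Delta(\lambda)$.
Theorem~\textup{\ref{t2.6}} also holds, with $K$ the space of vector solutions
of \eqref{3.1} at $z=z_0$ that are annihilated by $\Gamma(z_0,x)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l3.1} and \ref{l3.2}, the algebra $\calC$ satisfies \eqref{2.6},
the transformed algebra is $\calC_\Lambda$, and every lattice \eqref{2.4}
occurs. Nothing else entered the proofs of \eqref{2.9}, \eqref{2.12}, and
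Theorem~\ref{t2.4}(i)--(iv). For (v), if $\Gamma$ has type $\lambda^*$, then
$t^n\Gamma^{-1}$ is a transformation of type $\lambda$ from $\widetilde U$
back to $U$. Finally, if $\lambda_1=1$, then \eqref{3.4} gives
$\Lambda=\calO^N+t^{-1}\{v\in\bbC^N\mid\Psi(z_0,\cdot)v\in K\}$. So the proof
of Theorem~\ref{t2.6} applies unchanged.
\end{proof}

As in Remark~\ref{r2.7}, the case $N=2$, $\lambda=(1,0)$ recovers
\cite[Theorem~3.3]{GH}. Our last example starts from the zero potential.

\begin{example}
For $W=0$ the algebra $\calC$ consists of all diagonal polynomial matrices.
The curve is a disjoint union of $N$ lines, with $g=1-N$ and $R=1$. The
potentials obtained by transformations of type $\lambda$ therefore have
exactly the genera $1-N,\dots,1-N+\Delta(\lambda)$.

Let $N=3$ and let $h_0$ be generic. For $\lambda=(1,0,0)$, condition
\eqref{2.10} reads $a_1(z_0)=a_2(z_0)=a_3(z_0)$. The three lines are glued
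like the coordinate axes in $\bbC^3$, and $\delta=2$. For $\lambda=(2,1,0)$
there is one further condition,
\[
\sum_{i=1}^3(h_0^{-1})_{3i}(h_0)_{i1}\,a_i'(z_0)=0.
\]
The lines now meet in an ordinary planar triple point, and
$\delta=3=\Delta(2,1,0)$.
\end{example}

\end{document}
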